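# The integral cochain theorem via the length filtration on symmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antieau proved that integral cochains embed finite type nilpotent spaces fully faithfully into derived λ-rings with trivialized Adams operations. We give a short proof that works over $\mathbb Z$ throughout and never chooses a prime. We filter symmetric functions by the number of variables occurring in a monomial. The Adams operations then freely permute the tensor factors of the associated graded ring, so their homotopy orbits can be read off from a basis.

## 1. Introduction

Let $\mathcal B=\mathrm{DAlg}_{\mathbb Z}^{\lambda,\psi=1}$ be Antieau's ∞-category of derived λ-rings with coherently trivialized Adams operations. Its definition is recalled in §2. For a space $X$, let $\mathbb Z^X=\lim_X\mathbb Z\in\mathcal B$.

A nilpotent space has *finite type* if it has finitely many components and all its homotopy groups are finitely generated. It is *$\mathbb Z$-finite* if it is also truncated. We reprove the main theorem of [A], its Theorem 1.4, in the stronger form given in §5 of that paper.

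**Theorem A (Antieau).** *Let $Y$ be any space.*

1. *If $X$ is nilpotent of finite type, then $\operatorname{Map}(Y,X)\to\operatorname{Map}_{\mathcal B}(\mathbb Z^X,\mathbb Z^Y)$ is an equivalence. In particular, $X\mapsto \mathbb Z^X$ is fully faithful on such spaces.*
2. *If $X=\{X_\alpha\}$ is a pro-$\mathbb Z$-finite space and $\mathbb Z^X=\operatorname{colim}_\alpha\mathbb Z^{X_\alpha}$, then $\operatorname{Map}(Y,\lim_\alpha X_\alpha)\to\operatorname{Map}_{\mathcal B}(\mathbb Z^X,\mathbb Z^Y)$ is an equivalence.*

### Previous proofs

I know of two routes to Theorem A.

The original proof [A] first establishes a mod $p$ theorem, using Toën's affine stacks, the Artin–Schreier sequence and a rectification theorem for derived rings. It lifts this theorem to $\mathbb Z_p$ using derived δ-rings and Witt vectors. It then glues the results to Sullivan's rational theory, using fracture squares for $\mathcal B$ and for spaces.

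The second route passes through other categories. Horel [H] proved the analogous theorem for cosimplicial binomial rings, and Kubrak–Shuklin–Zakharov [KSZ] proved it for derived binomial rings. In those categories the free objects are built directly from integer-valued polynomials. Such polynomials compute the cohomology of $K(\mathbb Z,n)$, as Ekedahl [E] observed. Antieau–Hübner–Kubrak–Nuiten [AHKN, Thm. 1.3] recently proved that the three models agree, which transfers these results to $\mathcal B$. Their comparison uses Morita theory for monads, a classification of derived flat plethories, and coconnective faithful flatness.

### What is new

The difficulty specific to $\mathcal B$ is that its free objects are homotopy orbits, taken in rings, for the infinite-rank group $\mathbb Q_{>0}$ of Adams operations. One must compute these orbits and also commute them past a totalization.

The new step, Proposition 5, does both at once. It follows from the leading term of the product of two monomial symmetric functions. The length filtration is classical, but to my knowledge this use of it is new. It replaces the local theories and the gluing in the first route, and the comparison theorem in the second. We need no localization, completion, δ-rings, stacks, flatness criteria, model structures or auxiliary category of binomial rings.

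The remaining ideas are known. Identifying the free objects and then climbing a Postnikov tower is the strategy of [H] and [KSZ]. Lemma 6 is a form of Ekedahl's observation. We prove it with symmetric products, a method going back to Dold–Puppe [DP] and applied to binomial rings by Zakharov [Z, §6].

### Inputs

From [A] we take only the construction of $\mathcal B$, which is needed to state the theorem. We use standard ∞-category theory, the description of free λ-rings by symmetric functions [K], and the following classical facts.

* **Eilenberg–Zilber.** The totalization $\operatorname{Tot}$ of a cosimplicial abelian group is its cochain complex. It is exact and commutes with products and filtered colimits. For degreewise torsion-free groups it also commutes with tensor products.
* **Dold–Thom [DT].** Let $S$ be a pointed simplicial $n$-sphere with $n\ge1$. The free simplicial commutative monoid $\mathbb N[S]$, with the base point as zero, is a $K(\mathbb Z,n)$. The inclusion of $S$ generates $\pi_n$.
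* **Nilpotent spaces [MP, Chs. 3–4].** Finite type nilpotent spaces have finitely generated homology in each degree. A connected $\mathbb Z$-finite space is obtained from a point by finitely many steps, each taking the fibre of a map to $K(\pi,n)$ with $\pi$ cyclic and $n\geq2$.
* **Eilenberg–Moore [EM; T, Appendix A].** Let $X\to Y\to B$ be a fibre sequence of spaces with degreewise finitely generated homology, with $B$ simply connected. Then $\mathbb Z^Y\otimes_{\mathbb Z^B}\mathbb Z\to\mathbb Z^X$ is an equivalence.

## 2. The category and its free objects

This section is formal. Write $\mathcal D$ for the derived ∞-category of $\mathbb Z$, and $\mathrm{CAlg}$ for $E_\infty$-algebras in $\mathcal D$. Let $G=\mathbb Q_{>0}$, a group under multiplication.

### The definition

We recall the construction of [A, §5]. The free λ-ring $\operatorname{Sym}^\lambda(W)$ on a lattice $W$ is the union of its parts of weight at most $d$. Each part extends to a functor $T_d:\mathcal D\to\mathcal D$ that preserves sifted colimits and is $N$-excisive for large $N$. The colimit $T=\operatorname{colim}_d T_d$ is a monad extending $\operatorname{Sym}^\lambda$.

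The $T$-algebras form the ∞-category $\mathcal L$ of *derived λ-rings*. Its forgetful functor to $\mathcal D$ factors through $\mathrm{CAlg}$, and it contains the ordinary torsion-free λ-rings as a full subcategory.

The Adams operations define an action of $B\mathbb Z_{>0}$ on $\mathcal L$. In particular, each object carries an action of $\mathbb Z_{>0}$ by operations $\psi^m$, naturally in the object. On ordinary λ-rings this is the usual action. By naturality, the action on a limit or colimit is the limit or colimit of the actions.

An object is *perfect* if all $\psi^m$ are equivalences. On the full subcategory $\mathcal L^{\rm perf}$ of perfect objects the action extends to $BG$, and
$$\mathcal B=(\mathcal L^{\rm perf})^{hBG}.$$

### Three formal lemmas

For a finite pointed set $I$, put $I^\circ=I\smallsetminus\{*\}$. Let $V(I)=\mathbb Z^{I^\circ}$ be the group of functions on $I$ vanishing at the base point. Applying a contravariant functor such as $V$ to a simplicial finite pointed set gives a cosimplicial object. We use the sphere $S^n=(\Delta^1/\partial\Delta^1)^{\wedge n}$, for which $\operatorname{Tot}V(S^n)\simeq\mathbb Z[-n]$.

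**Lemma 1.** *For a lattice $W$ and $n\geq1$, the natural map*
$$T(W[-n])\to\operatorname{Tot}\operatorname{Sym}^\lambda(W\otimes V(S^n))$$
*is an equivalence.*

*Proof.* First let $W\in\mathcal D$ be arbitrary. Consider the functor $J\mapsto\operatorname{fib}(W^{\oplus J}\xrightarrow{\rm sum}W)$ on finite sets. Its value at $\varnothing$ is $W[-1]$. Its restriction to $\Delta$ is $W\otimes V(S^1)$: a tuple $(w_0,\dots,w_q)$ of integers with sum zero corresponds to the function $(\sigma:[q]\to[1])\mapsto\sum_{\sigma(i)=1}w_i$.

On the subsets of $[N]$ this functor is a strongly cocartesian cube. For large $N$, the functor $T_d$ therefore takes it to a cartesian cube. The limit over the nonempty subsets of $[N]$ is the partial totalization $\operatorname{Tot}_N$ [HA, Lemma 1.2.4.17]. Hence
$$T_d(W[-1])\simeq\operatorname{Tot}T_d(W\otimes V(S^1)).$$
Iterating and restricting to the diagonal gives the same statement for $W[-n]$ and $S^n$. If $W$ is a lattice, all the cosimplicial terms are discrete, so we may pass to the colimit over $d$. ∎

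**Lemma 2.** *The functors $\mathcal B\to\mathcal L^{\rm perf}\to\mathcal L\to\mathrm{CAlg}$ are conservative and preserve limits and colimits.*

*Proof.* For the first functor this is a general property of homotopy fixed points. For the second it follows from the naturality of the $\psi^m$. The third is conservative and preserves limits and sifted colimits, since these are computed in $\mathcal D$ on both sides. It preserves the initial object $T(0)=\mathbb Z$.

It remains to treat binary coproducts. Resolving by free algebras, it suffices to show that
$$T(W)\otimes T(W')\to T(W\oplus W')$$
is an equivalence. Both sides preserve sifted colimits, so we may assume $(W,W')=(\mathbb Z^r[-n],\mathbb Z^s[-n])$ with $n\ge1$. Lemma 1 and Eilenberg–Zilber reduce this case to the classical statement for free λ-rings on lattices. ∎

The inclusion of $\mathcal L^{\rm perf}$ has the left adjoint
$$R\mapsto R_{\rm perf}=\operatorname{colim}\bigl(R\xrightarrow{\psi^2}R\xrightarrow{\psi^3}R\xrightarrow{\psi^4}\cdots\bigr).$$
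Indeed, this colimit inverts every $\psi^m$ on homotopy groups, so it is perfect. If $R'$ is perfect, precomposition with $\psi^m$ on $\operatorname{Map}(R,R')$ agrees with postcomposition by $\psi^m$ and is an equivalence. Thus $\operatorname{Map}(R_{\rm perf},R')\simeq\operatorname{Map}(R,R')$.

**Lemma 3.** *The functor $\mathcal B\to\mathcal L^{\rm perf}$ has a left adjoint. On underlying objects, its unit is the canonical map $R\to R_{hG}=\operatorname{colim}_{BG}R$ to the homotopy orbits of the Adams action.*

*Proof.* Put $\mathcal C=\mathcal L^{\rm perf}$ and $H=BG$, a group in spaces. Let $H$ act on $\operatorname{Fun}(H,\mathcal C)$ by $(h\phi)(t)=h\phi(h^{-1}t)$. The constant diagram functor $c:\mathcal C\to\operatorname{Fun}(H,\mathcal C)$ is equivariant and has left adjoint $\operatorname{colim}_H$. Since $H$ acts by equivalences, this adjunction passes to homotopy fixed points, compatibly with the forgetful functors [HA, Cor. 4.7.4.18].

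Evaluation at the identity identifies $\operatorname{Fun}(H,\mathcal C)^{hH}$ with $\mathcal C$. Under this identification, $c^{hH}$ is the forgetful functor $\mathcal B\to\mathcal C$. An object $R$ corresponds to the diagram $t\mapsto tR$, which is $R$ with its Adams action. The colimit of that diagram is $R_{hG}$. ∎

Consequently $\mathcal B\to\mathcal D$ has a left adjoint $F$, given on underlying algebras by
$$F(W)=\bigl(T(W)_{\rm perf}\bigr)_{hG}.\tag{1}$$
By Lemma 2, **these orbits may be computed in $\mathrm{CAlg}$**.

## 3. The length filtration

Let $I$ be a finite pointed set. The λ-ring $\operatorname{Sym}^\lambda V(I)$ is the ring of symmetric functions in separate infinite alphabets $X_i$, for $i\in I^\circ$. Its generators are the $e_1(X_i)$, and $\lambda^k e_1(X_i)=e_k(X_i)$ is the $k$th elementary symmetric function. The operation $\psi^m$ raises every variable to the $m$th power.

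The perfection
$$A(I)=(\operatorname{Sym}^\lambda V(I))_{\rm perf}$$
is therefore obtained by allowing positive rational exponents. It has a basis of monomial symmetric functions $m_a$, indexed by the finitely supported functions $a:I^\circ\times G\to\mathbb N$. Here $m_a$ is the sum of all distinct monomials in which, for every $(i,g)$, exactly $a(i,g)$ variables of $X_i$ have exponent $g$.

The *length* of $m_a$ is $|a|=\sum_{i,g} a(i,g)$, the number of variables in each of its monomials. Filter $A(I)$ by the spans of the $m_a$ with $|a|\le d$, for $d\ge0$. This filtration is exhaustive, and it is compatible with the three relevant structures.

* The operation $\psi^g$ multiplies all exponents by $g$. It permutes the basis and preserves length.
* A pointed map $f:I\to J$ acts by substituting $\bigsqcup_{f(i)=j}X_i$ for $X_j$. It takes each basis element to a possibly empty sum of basis elements with the same multiset of exponents.
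* Products satisfy
$$m_a m_b=\prod_{i,g}\binom{a(i,g)+b(i,g)}{a(i,g)}\cdot m_{a+b}+(\text{terms of smaller length}).\tag{2}$$

To see (2), note that two monomials with no common variable multiply to a monomial of type $a+b$. The displayed coefficient counts the ways to split such a monomial. If the two monomials share a variable, their product involves fewer than $|a|+|b|$ variables.

For $c\in\mathbb N^{I^\circ}$, put $e_c=\prod_i e_{c_i}(X_i)$. These are exactly the $m_a$ in which every exponent is $1$. By the above, their classes span a graded subring
$$E(I)\subset\operatorname{gr}A(I),$$
natural in $I$.

Next, give $\mathbb Z^{\mathbb N[I]}$, the ring of all integer-valued functions on $\mathbb N[I]=\mathbb N^{I^\circ}$, its pointwise λ-structure. Its Adams operations are trivial. Let
$$\varepsilon:A(I)\to\mathbb Z^{\mathbb N[I]}$$
be the λ-ring map sending $e_1(X_i)$ to the coordinate function $x_i$. It is $G$-invariant and natural in $I$. Concretely, $\varepsilon(u)(x)$ is obtained from $u$ by setting $x_i$ of the variables in $X_i$ equal to $1$ and the rest equal to $0$. Counting monomials gives
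$$\varepsilon(e_c)=\binom xc:=\prod_i\binom{x_i}{c_i},\qquad \varepsilon(m_a)\in\mathbb Z\cdot\binom xc\quad\text{when } c_i=\sum_g a(i,g).\tag{3}$$

Let $P(I)$ be the image of $\varepsilon$, with the image filtration. By (3), it is the ring of integer-valued polynomials. Its $d$th filtration step has as a basis the $\binom xc$ with $|c|=\sum_i c_i\le d$.

**Lemma 4.** *The following natural maps of graded rings are isomorphisms:*

* (a) $\displaystyle\bigotimes_{g\in G}E(I)\to\operatorname{gr}A(I)$, *given by* $\otimes_g u_g\mapsto\prod_g\psi^g(u_g)$;
* (b) $E(I)\to\operatorname{gr}P(I)$, *induced by $\varepsilon$.*

*The tensor product in (a) is the coproduct of rings, so almost all $u_g$ equal $1$.*

*Proof.* If $a$ and $b$ have disjoint supports, the coefficient in (2) is $1$. Hence the map in (a) sends the basis element $\otimes_g e_{a(-,g)}$ to the basis element $m_a$. By (3), the map in (b) sends the basis $\{e_c\}$ to the basis $\{\binom xc\}$. ∎

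**Proposition 5.** *For every simplicial finite pointed set $S$, the map $\varepsilon$ induces an equivalence in $\mathrm{CAlg}$*
$$\bigl(\operatorname{Tot}A(S)\bigr)_{hG}\xrightarrow{\ \sim\ }\operatorname{Tot}P(S).$$

*Proof.* Totalizing each filtration step makes $\operatorname{Tot}A(S)$ and $\operatorname{Tot}P(S)$ into filtered $E_\infty$-algebras, that is, commutative algebras in $\operatorname{Fun}((\mathbb N,\le),\mathcal D)$ under Day convolution. The filtrations are exhaustive, since taking cochain complexes commutes with filtered colimits. The $G$-action and $\varepsilon$ respect them.

Form the homotopy orbits in filtered algebras. The underlying-object functor $\operatorname{colim}_{\mathbb N}$ and the functor $\operatorname{gr}$ are symmetric monoidal and preserve colimits, so both commute with these orbits. Since the filtrations are indexed by $\mathbb N$, the functor $\operatorname{gr}$ detects equivalences. It also commutes with $\operatorname{Tot}$. It therefore suffices to show that
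$$\bigl(\operatorname{Tot}\operatorname{gr}A(S)\bigr)_{hG}\to\operatorname{Tot}\operatorname{gr}P(S)\tag{4}$$
is an equivalence of graded $E_\infty$-algebras.

An infinite tensor product is the filtered colimit of the finite ones, and $E(S)$ is degreewise free over $\mathbb Z$. By Lemma 4(a) and Eilenberg–Zilber, the $G$-translates of $\operatorname{Tot}E(S)\to\operatorname{Tot}\operatorname{gr}A(S)$ therefore give an equivalence
$$\coprod_{g\in G}\operatorname{Tot}E(S)\xrightarrow{\ \sim\ }\operatorname{Tot}\operatorname{gr}A(S),$$
where the coproduct is taken in graded $E_\infty$-algebras. This says that $\operatorname{Tot}\operatorname{gr}A(S)$ is the free $G$-object on $\operatorname{Tot}E(S)$, namely its left Kan extension along $*\to BG$. Hence
$$\operatorname{Tot}E(S)\to\bigl(\operatorname{Tot}\operatorname{gr}A(S)\bigr)_{hG}$$
is an equivalence. Its composite with (4) is an equivalence by Lemma 4(b). So (4) is an equivalence. ∎

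## 4. Cochains on $K(\mathbb Z,n)$

Fix $n\ge1$. Put $S=S^n$ and $K=\mathbb N[S]$, a $K(\mathbb Z,n)$. In $\mathcal B$ we have $\mathbb Z^K=\operatorname{Tot}\mathbb Z^{K_\bullet}$.

**Lemma 6.** *The inclusion $P(S)\subset\mathbb Z^{K_\bullet}$ is a quasi-isomorphism.*

*Proof.* Let $P_d(I)$ be the span of the $\binom xc$ with $|c|=d$. It is a subfunctor of $P$, by Vandermonde's identity $\binom{x+y}{k}=\sum_{i+j=k}\binom xi\binom yj$. Thus $P=\bigoplus_dP_d$.

On $\mathbb N^{I^\circ}$, the function $\binom xc$ vanishes unless $c\le x$ coordinatewise, and it equals $1$ at $x=c$. So every function $\mathbb N^{I^\circ}\to\mathbb Z$ is uniquely a pointwise finite sum $\sum_c r_c\binom xc$ with $r_c\in\mathbb Z$. In other words, $\mathbb Z^{\mathbb N[I]}=\prod_dP_d(I)$, naturally in $I$.

The inclusion therefore induces on cohomology the canonical map
$$\bigoplus_d H^j(P_d(S))\to\prod_dH^j(P_d(S))=H^j(K;\mathbb Z).$$
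The target is finitely generated, hence countable. So only finitely many factors are nonzero, and the map is an isomorphism. ∎

Viewing $V(S_q)$ as the additive functions on $K_q$ gives a map
$$\iota:\mathbb Z[-n]\simeq\operatorname{Tot}V(S)\to\mathbb Z^K.$$
Its restriction to $S\subset K$ generates $H^n(S;\mathbb Z)$, so $\iota$ is a fundamental class of $K$.

**Proposition 7.** *The map $F(\mathbb Z[-n])\to\mathbb Z^K$ adjoint to $\iota$ is an equivalence in $\mathcal B$.*

*Proof.* The map factors as
$$F(\operatorname{Tot}V(S))\xrightarrow{\ \alpha\ }\operatorname{Tot}F(V(S))\xrightarrow{\ \beta\ }\operatorname{Tot}\mathbb Z^{K_\bullet}.$$
By Lemma 2, we may check that $\alpha$ and $\beta$ are equivalences in $\mathrm{CAlg}$.

Formula (1) and Proposition 5, applied to a constant simplicial set $I$, give
$$F(V(I))=A(I)_{hG}\simeq P(I),$$
naturally in $I$. The map $F(V(I))\to\mathbb Z^{\mathbb N[I]}$ is then a map of discrete rings whose composite with the surjection $A(I)\to P(I)$ is $\varepsilon$. So it is the inclusion of $P(I)$, and $\beta$ is an equivalence by Lemma 6.

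Perfection is a filtered colimit, so it commutes with totalizations of ordinary λ-rings. Lemma 1 thus gives
$$T(\mathbb Z[-n])_{\rm perf}\simeq\operatorname{Tot}A(S).$$
This is an equivalence in $\mathcal L^{\rm perf}$, so it respects the Adams actions. By (1), $\alpha$ is therefore the natural map
$$\bigl(\operatorname{Tot}A(S)\bigr)_{hG}\to\operatorname{Tot}\bigl(A(S)_{hG}\bigr)\simeq\operatorname{Tot}P(S).$$
This is an equivalence by Proposition 5. ∎

## 5. Proof of Theorem A

For $R\in\mathcal B$, write $\langle R\rangle=\operatorname{Map}_{\mathcal B}(R,\mathbb Z)$. This functor takes colimits to limits, and $\langle\mathbb Z\rangle$ is contractible because $\mathbb Z$ is initial. Evaluation at points gives a natural map
$$\eta_X:X\to\langle\mathbb Z^X\rangle.$$
Call $X$ *good* if $\eta_X$ is an equivalence.

Since $\mathbb Z^Y=\lim_Y\mathbb Z$, we have $\operatorname{Map}_{\mathcal B}(\mathbb Z^X,\mathbb Z^Y)\simeq\operatorname{Map}(Y,\langle\mathbb Z^X\rangle)$. Under this equivalence, the map in part 1 of the theorem is composition with $\eta_X$. So part 1 says that finite type nilpotent spaces are good.

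**Step 1: $K=K(\mathbb Z,n)$ is good for $n\ge1$.** By Proposition 7, restriction along $\iota$ is an equivalence
$$\langle\mathbb Z^K\rangle\simeq\operatorname{Map}_{\mathcal D}(\mathbb Z[-n],\mathbb Z)=K(\mathbb Z,n).$$
Its composite with $\eta_K$ classifies the fundamental class $\iota$, so it is an equivalence. Hence $\eta_K$ is one too.

**Step 2: connected $\mathbb Z$-finite spaces are good.** Let $X\to Y\to B$ be a fibre sequence as in the Eilenberg–Moore theorem. By that theorem and Lemma 2, $\mathbb Z^X$ is the pushout of $\mathbb Z^Y\leftarrow\mathbb Z^B\to\mathbb Z$ in $\mathcal B$. Thus
$$\langle\mathbb Z^X\rangle\to\langle\mathbb Z^Y\rangle\to\langle\mathbb Z^B\rangle$$
is a fibre sequence, and $X$ is good whenever $Y$ and $B$ are.

Applying this to multiplication by $m$ on $K(\mathbb Z,n+1)$ shows that $K(\mathbb Z/m,n)$ is good for $m,n\ge1$. The claim follows by induction along the tower of principal fibrations recalled in §1.

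**Step 3: all $\mathbb Z$-finite spaces are good.** Let $X_1,\dots,X_r$ be the components of $X$, and let $u_j\in H^0(X;\mathbb Z)$ be the corresponding idempotents. The fibre of $\langle\mathbb Z^{X_j}\rangle\to\langle\mathbb Z^X\rangle$ over a point $f$ is
$$\langle\mathbb Z^{X_j}\otimes_{\mathbb Z^X,f}\mathbb Z\rangle.$$
By Lemma 2, this pushout has underlying algebra $\mathbb Z[f(u_j)^{-1}]$. So the fibre is contractible if $f(u_j)=1$ and empty if $f(u_j)=0$.

Each $f$ sends exactly one $u_j$ to $1$. Therefore $\coprod_j\langle\mathbb Z^{X_j}\rangle\to\langle\mathbb Z^X\rangle$ is an equivalence, and $X$ is good by Step 2.

**Step 4: limits.** For a pro-$\mathbb Z$-finite space $\{X_\alpha\}$, Step 3 gives
$$\operatorname{Map}(Y,\lim_\alpha X_\alpha)\simeq\lim_\alpha\operatorname{Map}_{\mathcal B}(\mathbb Z^{X_\alpha},\mathbb Z^Y)\simeq\operatorname{Map}_{\mathcal B}(\operatorname{colim}_\alpha\mathbb Z^{X_\alpha},\mathbb Z^Y).$$
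This is part 2.

Finally, let $X$ be nilpotent of finite type. Its truncations $\tau_{\le k}X$ are $\mathbb Z$-finite, and $X\simeq\lim_k\tau_{\le k}X$. The map $X\to\tau_{\le k}X$ induces an isomorphism on cohomology in degrees at most $k$. By Lemma 2, it follows that $\operatorname{colim}_k\mathbb Z^{\tau_{\le k}X}\simeq\mathbb Z^X$ in $\mathcal B$. Part 1 is therefore part 2 applied to the Postnikov tower of $X$. ∎

## References

[A] B. Antieau, *Spherical Witt vectors and integral models for spaces*, arXiv:2308.07288.

[AHKN] B. Antieau, E. Hübner, D. Kubrak and J. Nuiten, *Derived plethystic algebra*, arXiv:2610.12839.

[DP] A. Dold and D. Puppe, *Homologie nicht-additiver Funktoren. Anwendungen*, Ann. Inst. Fourier 11 (1961), 201–312.

[DT] A. Dold and R. Thom, *Quasifaserungen und unendliche symmetrische Produkte*, Ann. of Math. 67 (1958), 239–281.

[E] T. Ekedahl, *On minimal models in integral homotopy theory*, Homology Homotopy Appl. 4 (2002), 191–218.

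[EM] S. Eilenberg and J. C. Moore, *Homology and fibrations I*, Comment. Math. Helv. 40 (1966), 199–236.

[H] G. Horel, *Binomial rings and homotopy theory*, arXiv:2211.02349.

[HA] J. Lurie, *Higher Algebra*, September 2017.

[K] D. Knutson, *λ-Rings and the Representation Theory of the Symmetric Group*, Lecture Notes in Math. 308, Springer, 1973.

[KSZ] D. Kubrak, G. Shuklin and A. Zakharov, *Derived binomial rings I: integral Betti cohomology of log schemes*, arXiv:2308.01110.

[MP] J. P. May and K. Ponto, *More Concise Algebraic Topology*, University of Chicago Press, 2012.

[T] B. Toën, *Le problème de la schématisation de Grothendieck revisité*, Épijournal Géom. Algébrique 4 (2020), Art. 14.

[Z] A. Zakharov, *On equivalences of derived exponential functors*, arXiv:2607.07536.
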